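\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Tb}{{\mathbb T}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\Pb}{{\mathbb P}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\rh}{{\rm h}}
\newcommand{\rt}{{\rm t}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\rank}{{\rm rank}}
\newcommand{\mdim}{{\rm mdim}}
\newcommand{\mrank}{{\rm mrank}}
\newcommand{\vrank}{{\rm vrank}}

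\begin{document}

\title[Mean Dimension and Finite Entropy Factors]{Mean Dimension, Finite Entropy Factors, and Compact Group Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the universal zero mean dimension factor for any action of a countably infinite amenable group $\Gamma$ on a compact metrizable group by automorphisms. It is a quotient group, and it coincides with the factor generated by all topological factors of finite entropy. For the Pontryagin dual of a $\Zb\Gamma$-module, it is dual to the largest submodule of von Neumann-L\"{u}ck rank zero.

As a consequence, such an action has zero mean dimension exactly when it is an inverse limit of finite entropy actions. This answers a question of Lindenstrauss for compact group automorphisms. The factors cannot always be chosen algebraic. Whenever $\Gamma$ has finite subgroups of unbounded order, we construct a cyclic module with zero mean dimension and infinite entropy, answering a question of Li and Liang.
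\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{S-introduction}

Mean dimension, due to Gromov \cite{Gromov} and to Lindenstrauss and Weiss \cite{LW}, measures dynamical systems which are too large for topological entropy. It vanishes for actions of finite entropy, and therefore for their inverse limits. Lindenstrauss asked in effect whether it can vanish for any other reason \cite{Lindenstrauss}. Gutman, Lindenstrauss and Tsukamoto later conjectured that it cannot, for any countable amenable group \cite[Conjecture 1.1]{GLT}. This has been proved for $\Zb^k$-actions with the marker property \cite{Lindenstrauss, Gutman, GLT}. In those proofs the finite entropy factors come from the small boundary property of Shub and Weiss \cite{SW}; see \cite{Meyerovitch, GPW} for recent accounts.

Actions on compact groups by automorphisms are out of reach of this method. The identity element is a fixed point, so the marker property always fails, and a circle of fixed points already rules out the small boundary property. Li and Liang found a different route for abelian groups \cite{LL}. They proved that the mean dimension of the Pontryagin dual $\widehat{\cM}$ of a $\Zb\Gamma$-module $\cM$ is the von Neumann-L\"{u}ck rank of $\cM$. With Linnell's theorem on the strong Atiyah conjecture \cite{Linnell}, this settled Lindenstrauss' question for $\widehat{\cM}$ when $\Gamma$ is elementary amenable and its finite subgroups have bounded order \cite[Corollary 9.6]{LL}. Their finite entropy factors are the duals of the finitely generated submodules. They asked whether, for every amenable group, a finitely generated module with zero mean dimension has finite entropy \cite[Question 9.4]{LL}.

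In this paper we show that the answer to their question is negative, and that the inverse limit theorem nevertheless holds for all amenable groups and all compact metrizable groups, abelian or not. It is a special case of a structure theorem for actions of arbitrary mean dimension. To an action on a compact group $X$ we attach a closed normal subgroup $X_+$, defined by counting dimensions of Lie groups (see Definition~\ref{D-null}). Its cosets turn out to describe the mean dimension pairs of Garc\'{i}a-Ramos and Gutman \cite{GG} (see Section~\ref{SS-entropy}), the factors of zero mean dimension, and the factors of finite entropy.

\begin{theorem} \label{T-main}
Let a countably infinite amenable group $\Gamma$ act on a compact metrizable group $X$ by continuous automorphisms. For $x, x'\in X$ the following are equivalent:
\begin{enumerate}
\item $x^{-1}x'\in X_+$;
\item $x=x'$, or $(x, x')$ is a mean dimension pair;
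\item $x$ and $x'$ have the same image in every topological factor of $X$ with zero mean dimension;
\item $x$ and $x'$ have the same image in every topological factor of $X$ with finite topological entropy.
\end{enumerate}
The subgroup $X_+$ is $\Gamma$-invariant, and $X/X_+$ is an inverse limit of actions with finite topological entropy. In particular, $X/X_+$ is the universal zero mean dimension factor of $X$.
\end{theorem}

Theorem~\ref{T-main} is the counterpart for mean dimension of the fact that the Pinsker factor of an action by automorphisms is a quotient group \cite{LSW, CL}. Its first application is the answer to Lindenstrauss' question.

\begin{corollary} \label{C-zero}
In the setting of Theorem~\ref{T-main}, one has $\mdim(X)=0$ if and only if $\Gamma\curvearrowright X$ is an inverse limit of actions with finite topological entropy.
\end{corollary}

At the other extreme lie the actions with completely positive or uniformly positive mean dimension, studied in \cite{GG, BL}. In Corollary~\ref{C-positive} we show that for group automorphisms these two properties coincide, and are equivalent to the absence of nontrivial finite entropy factors.

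For $X=\widehat{\cM}$ the result can be stated in terms of $L^2$-invariants. In Theorem~\ref{T-module} we identify $X/X_+$ with the dual of the largest submodule of $\cM$ having von Neumann-L\"{u}ck rank zero. We also show that factors of entropy less than $2$ suffice to separate its points. No case of the Atiyah conjecture is needed.

The finite entropy factors we construct are not groups, and this cannot be avoided.

\begin{theorem} \label{T-example}
Let $\Gamma$ be a countable amenable group whose finite subgroups have unbounded order. Then there is a cyclic $\Zb\Gamma$-module $\cM$ with
$$\mdim(\widehat{\cM})=0 \quad \mbox{and} \quad \rh(\widehat{\cM})=+\infty.$$
\end{theorem}

This applies, for instance, to the lamplighter group. It also shows that the bound on finite subgroups in \cite[Corollary 9.5]{LL} is necessary (Corollary~\ref{C-elementary}).

The proof of Theorem~\ref{T-main} has two parts. To obtain finite entropy factors, we compose a circle-valued function with a Cantor staircase. The use of functions which are locally constant off a small set goes back to \cite{SW}. Here, however, an orbit may spend all of its time in the Cantor set. What keeps the entropy finite is that values confined to short intervals satisfy many exact real linear equations. The number of ways in which they can pass to the next stage of the Cantor set is then bounded by the Sauer-Shelah lemma, however thin that stage is. To obtain mean dimension pairs, we look for independence sets of positive density, in the spirit of \cite{KL, CL}. We find them by applying Kolmogorov's zero-one law to sparse random subsets of $\Gamma$. Both parts use the group structure, and we do not decide the conjecture of \cite{GLT} for general actions.

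The paper is arranged as follows. Section~\ref{S-preliminary} fixes notation. The staircases are constructed in Section~\ref{S-staircase} and applied to compact groups in Section~\ref{S-null}. Mean dimension pairs are found in Section~\ref{S-independence}. Theorem~\ref{T-main} and its corollaries are proved in Section~\ref{S-main}, and the abelian case is discussed in Section~\ref{S-module}. Section~\ref{S-example} contains the proof of Theorem~\ref{T-example}.

\section{Preliminaries} \label{S-preliminary}

Throughout, $\Gamma$ is a countably infinite amenable group. The identity element of any multiplicatively written group is denoted by $e$. We put $\Tb=\Rb/\Zb$, with its usual metric, and logarithms are natural.

\subsection{Amenable groups} \label{SS-amenable}

Let $\cF(\Gamma)$ be the set of nonempty finite subsets of $\Gamma$. As in \cite[Section 2.3]{LL}, the symbols $\lim_F$ and $\varlimsup_F$ refer to $F\in \cF(\Gamma)$ becoming more and more left invariant. For fixed $K\in \cF(\Gamma)$, the set $KF$ then also becomes more and more left invariant, and $\lim_F|KF|/|F|=1$.

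\subsection{Entropy and mean dimension} \label{SS-entropy}

A {\it $\Gamma$-space} is a compact metrizable space $X$ with a continuous action of $\Gamma$. A {\it factor} of $X$ is a $\Gamma$-space together with a continuous equivariant surjection from $X$ onto it.

For a finite open cover $\cU$ of $X$, let $N(\cU)$ be the least size of a subcover. Let $\cD(\cU)$ be the least $d$ such that $\cU$ has a finite open refinement in which no point lies in more than $d+1$ members. With $\cU^F=\bigvee_{s\in F}s^{-1}\cU$, one sets
$$\rh(X)=\sup_\cU\lim_F\frac{\log N(\cU^F)}{|F|}, \qquad \mdim(\cU)=\lim_F\frac{\cD(\cU^F)}{|F|},$$
and $\mdim(X)=\sup_\cU\mdim(\cU)$.

We use the following standard facts. Pulling back a cover by a continuous map does not increase $\cD$. If no member of a finite open cover $\cV$ of $[0,1]^n$ meets two opposite faces, then $\cD(\cV)\ge n$ \cite[Lemma 3.2]{LW}. If $\rh(X)<+\infty$, then $\mdim(X)=0$ \cite[Section 4]{LW}. Every finite open cover of an inverse limit is refined by a cover pulled back from some stage, so inverse limits of finite entropy actions have zero mean dimension \cite[Proposition 6.11]{Lindenstrauss}.

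Two distinct points $x, x'\in X$ form a {\it mean dimension pair} \cite{GG} if $\mdim(\{U, U'\})>0$ for every open cover $\{U, U'\}$ of $X$ with $x\notin \overline{U'}$ and $x'\notin \overline{U}$.

Let $g$ be a continuous map from $X$ to a compact metric space $Z$. Denote by $X_g$ the image of the map $X\rightarrow Z^\Gamma$ given by $x\mapsto (g(sx))_{s\in \Gamma}$. With the shift $(ty)_s=y_{st}$ it is a factor of $X$. For $\varepsilon>0$ and $F\in \cF(\Gamma)$, let $N_\varepsilon(g, F)$ be the least size of a cover of $X$ by arbitrary sets $C$ such that $g(sC)$ has diameter at most $\varepsilon$ for all $s\in F$. Put
$$\rh(g)=\sup_{\varepsilon>0}\varlimsup_F\frac{\log N_\varepsilon(g, F)}{|F|}.$$
Products of metric spaces carry the maximum metric.

\begin{lemma} \label{L-entropy}
The following hold.
\begin{enumerate}
\item $\rh(X_g)\le \rh(g)$.
\item $\rh((g_1, g_2))\le \rh(g_1)+\rh(g_2)$ for any two such maps $g_1, g_2$ on $X$.
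\item Let $\Theta: Z\rightarrow Z'$ be a continuous map of compact metric spaces whose fibers have at most $r$ points. Then $\rh(g)\le \rh(\Theta\circ g)+\log r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). Let $\cU$ be a finite open cover of $X_g$. There are $K\in \cF(\Gamma)$ and $\varepsilon>0$ such that a subset of $X_g$ lies in a member of $\cU$ as soon as each coordinate in $K$ varies by at most $\varepsilon$ on it. Then $N(\cU^F)\le N_\varepsilon(g, KF)$ for all $F$.

(2). Take common refinements.

(3). Let $\varepsilon>0$. By compactness, each point of $Z'$ has a neighborhood whose preimage lies within distance $\varepsilon/2$ of the fiber over that point. Hence there is $\varepsilon'>0$ such that the preimage of any set of diameter at most $\varepsilon'$ is covered by $r$ sets of diameter at most $\varepsilon$. Thus $N_\varepsilon(g, F)\le r^{|F|}N_{\varepsilon'}(\Theta\circ g, F)$.
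\end{proof}

\subsection{Compact groups} \label{SS-groups}

We refer to \cite{HM} for the structure of compact groups. The identity component of a compact Lie group $L$ is denoted by $L^0$. The exponential map of $L^0$ is surjective, and the closed subgroups of $L$ satisfy the descending chain condition. Let $S$ be the commutator subgroup of $L^0$, and $T$ the identity component of the center of $L^0$. Then $S$ is closed, connected and semisimple with finite center, and $L^0=TS$.

Let $X$ be a compact metrizable group. A {\it Lie quotient} of $X$ is a continuous surjective homomorphism $\pi: X\rightarrow L$ onto a compact Lie group, not necessarily connected. By the Peter-Weyl theorem, $X$ is the inverse limit of a sequence of Lie quotients, and the sequence may begin with any given $\pi$. The induced maps of Lie algebras are surjective. Lifting a generator one step at a time, we see that every one-parameter subgroup $\Rb\rightarrow L$ lifts to a continuous homomorphism $\Rb\rightarrow X$.

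Now let $\Gamma$ act on $X$ by continuous automorphisms. For a Lie quotient $\pi: X\rightarrow L$ and $F\subseteq \Gamma$, define a homomorphism
$$\pi_F: X\rightarrow L^F, \qquad x\mapsto (\pi(sx))_{s\in F}.$$
For finite $F$ the image is a compact Lie group.

\begin{definition} \label{D-null}
A Lie quotient $\pi$ of $X$ is {\it null} if
$$\lim_F\frac{\dim \pi_F(X)}{|F|}=0.$$
We denote by $X_+$ the intersection of the kernels of all null Lie quotients of $X$.
\end{definition}

\subsection{Mean rank} \label{SS-mrank}

For a countable left $\Zb\Gamma$-module $\cM$, the dual $\widehat{\cM}$ is the compact metrizable group of homomorphisms $\cM\rightarrow \Tb$, with the action $(sx)(a)=x(s^{-1}a)$. Write $\langle A\rangle$ for the subgroup generated by $A\subseteq \cM$. The {\it mean rank} of $\cM$ is
$$\mrank(\cM)=\sup_A\lim_F\frac{\rank\langle F^{-1}A\rangle}{|F|},$$
where $A$ ranges over the finite subsets of $\cM$. If a finite set $A$ generates $\cM$ as a module, then the supremum is attained at $A$ \cite[Lemma 3.10]{LL}. The {\it von Neumann-L\"{u}ck rank} $\vrank(\cM)$ is the dimension, in the sense of \cite{Luck}, of the module over the group von Neumann algebra induced from $\cM$. By \cite[Theorem 1.1]{LL},
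\begin{align} \label{E-LL}
\mdim(\widehat{\cM})=\mrank(\cM)=\vrank(\cM).
\end{align}

\section{Staircases} \label{S-staircase}

In this section $X$ is an arbitrary $\Gamma$-space.

\begin{definition} \label{D-rank zero}
A continuous map $g: X\rightarrow \Tb$ has {\it rank zero} if for every $\theta>0$ there is $F\in \cF(\Gamma)$ with the following property. For each $B\subseteq F$ with $|B|>\theta|F|$, there is a nonzero $n\in \Zb^B$ such that the function $x\mapsto \sum_{s\in B}n_sg(sx)$ takes only finitely many values on $X$.
\end{definition}

The goal of this section is the following result.

\begin{theorem} \label{T-staircase}
Let $g: X\rightarrow \Tb$ have rank zero. Let $m\ge 2$, and let $t_0<t_1<\dots<t_m=t_0+1$ be real numbers. Then there is a continuous nondecreasing function $\tilde{\varphi}: \Rb\rightarrow \Rb$, with $\tilde{\varphi}(t+1)=\tilde{\varphi}(t)+1$ for all $t$ and $\tilde{\varphi}(t_i)=i/m$ for all $i$, such that the induced map $\varphi: \Tb\rightarrow \Tb$ satisfies
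$$\rh(\varphi\circ g)\le \log(2m)+\frac{1}{2}.$$
\end{theorem}

We need two lemmas. In the first one it is essential that $w$ does not depend on $E$, and that nothing is assumed about the values of $g(sx)$ for $s\notin E$.

\begin{lemma} \label{L-flat}
Let $g: X\rightarrow \Tb$ have rank zero, and let $\theta>0$. There are $w>0$ and $F\in \cF(\Gamma)$ such that, for every finite $E\subseteq \Gamma$ and every $c\in \Tb^E$, the set
$$\Omega=\{v\in [0, w]^E: \mbox{some } x\in X \mbox{ satisfies } g(sx)=c_s+v_s \mbox{ in } \Tb \mbox{ for all } s\in E\}$$
lies in an affine subspace of $\Rb^E$ of dimension at most $\theta|F^{-1}E|$.
\end{lemma}
\begin{proof}
Take $F$ as in Definition~\ref{D-rank zero}, and call $B\subseteq F$ {\it large} if $|B|>\theta|F|$. For each large $B$ fix a vector $n^B$ as in the definition. Let $\Lambda_B\subseteq \Tb$ be the finite set of values of $x\mapsto \sum_{s\in B}n^B_sg(sx)$. There are finitely many large sets. So we can choose $w>0$ such that, for each large $B$, the number $w\|n^B\|_1$ is less than $1$ and less than the distance between any two distinct points of $\Lambda_B$.

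Let $v, v'\in \Omega$ come from $x, x'\in X$, and put $u=v-v'\in [-w, w]^E$. Suppose that $B$ is large, $t\in \Gamma$, and $Bt\subseteq E$. Then in $\Tb$ one has
$$\sum_{s\in B}n^B_su_{st}=\sum_{s\in B}n^B_sg(stx)-\sum_{s\in B}n^B_sg(stx').$$
The two sums on the right belong to $\Lambda_B$, and the real number on the left has absolute value at most $w\|n^B\|_1$. Hence the two sums agree. The left side is then an integer of absolute value less than $1$, so
\begin{align} \label{E-relation}
\sum_{s\in B}n^B_su_{st}=0 \quad \mbox{in } \Rb.
\end{align}

Let $V\subseteq \Rb^E$ be the linear span of $\Omega-\Omega$. Every $u\in V$ satisfies all the relations \eqref{E-relation}. Choose $D\subseteq E$ such that the coordinate projection $V\rightarrow \Rb^D$ is bijective. No nontrivial linear relation among the coordinates in $D$ holds on $V$, so $D$ contains no set $Bt$ with $B$ large. This means that $|D\cap Ft|\le \theta|F|$ for every $t\in \Gamma$. Each element of $D$ lies in $Ft$ for exactly $|F|$ values of $t$, all of which belong to $F^{-1}E$. Therefore
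$$|D||F|=\sum_{t\in F^{-1}E}|D\cap Ft|\le \theta|F||F^{-1}E|,$$
and $\dim V=|D|\le \theta|F^{-1}E|$.
\end{proof}

The second lemma is a well-known bound for hyperplane arrangements. Put $H(\theta)=-\theta\log \theta-(1-\theta)\log(1-\theta)$.

\begin{lemma} \label{L-signs}
Let $0<\theta\le 1/2$, and let $f_1, \dots, f_n$ be affine functions on a real affine space $V$ of dimension $d\le \theta n$. Then there are at most $\exp(nH(\theta))$ sets of the form $\{i: f_i(v)\ge 0\}$ with $v\in V$.
\end{lemma}
\begin{proof}
Let $I\subseteq \{1, \dots, n\}$ have $d+1$ elements. There are a nonzero $\lambda\in \Rb^I$ and $b\in \Rb$ with $\sum_{i\in I}\lambda_if_i=b$ on $V$. After changing signs if necessary, either $b>0$, or $b=0$ and some $\lambda_i$ is positive. In both cases no $v\in V$ satisfies
$$\{i\in I: f_i(v)\ge 0\}=\{i\in I: \lambda_i\le 0\}.$$
Thus our family shatters no set of size $d+1$. By the Sauer-Shelah lemma \cite{Sauer, Shelah} it has at most $\sum_{i\le d}\binom{n}{i}\le \exp(nH(\theta))$ members.
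\end{proof}

We can now prove Theorem~\ref{T-staircase}.

\begin{proof}[Proof of Theorem~\ref{T-staircase}]
Choose $\theta_j\in (0, 1/2]$ for $j\ge 1$ with $\sum_{j\ge 1}2H(\theta_j)\le 1/2$. Let $w_j$ and $F_j$ be given by Lemma~\ref{L-flat} for $\theta_j$. Choose positive numbers $\ell_j$ satisfying
$$\ell_1<\min_i(t_i-t_{i-1}), \qquad \ell_j\le w_j, \qquad \ell_{j+1}<\ell_j/2.$$

We define closed intervals in $\Tb$ by induction. Those of level $1$ are the images of $m$ intervals of length $\ell_1$, one inside each $(t_{i-1}, t_i)$. Each interval of level $j$ contains two intervals of level $j+1$, of length $\ell_{j+1}$, placed at its two ends. Let $\nu$ be the Borel probability measure on $\Tb$ giving mass $2^{1-j}/m$ to each interval of level $j$. It has no atoms. Let $\tilde{\varphi}$ be the distribution function of the periodic lift of $\nu$ to $\Rb$, normalized by $\tilde{\varphi}(t_0)=0$. Only the entropy bound needs proof.

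Let $\cP_1$ be the partition of $\Tb$ into the $m$ intervals of level $1$ and the $m$ open arcs between them. Obtain $\cP_{j+1}$ from $\cP_j$ by splitting each interval of level $j$ into its two intervals of level $j+1$ and the open arc between them. The map $\varphi$ is constant on all the open arcs. Hence $\varphi(P)$ has diameter at most $2^{-j}$ for every $P\in \cP_j$.

Let $W\in \cF(\Gamma)$. The {\it $j$-name} of $x\in X$ records, for each $s\in W$, the member of $\cP_j$ containing $g(sx)$. Denote by $M_j(W)$ the number of $j$-names which occur. Then
\begin{align} \label{E-names}
M_1(W)\le (2m)^{|W|} \quad \mbox{and} \quad N_{2^{-j}}(\varphi\circ g, W)\le M_j(W).
\end{align}
We claim that
\begin{align} \label{E-step}
M_{j+1}(W)\le M_j(W)\exp(2H(\theta_j)|W|) \quad \mbox{whenever } |F_j^{-1}W|\le 2|W|.
\end{align}

Fix a $j$-name. Let $E$ be the set of $s\in W$ to which it assigns an interval of level $j$, and let $c_s$ be the left endpoint of that interval. For a point $x$ with this name, write $g(sx)=c_s+v_s$ with $v_s\in [0, \ell_j]$ for $s\in E$. By Lemma~\ref{L-flat} all the resulting vectors $v$ lie in one affine subspace $V$ of $\Rb^E$, and
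$$\dim V\le \theta_j|F_j^{-1}W|\le 2\theta_j|W|.$$
The $(j+1)$-name of $x$ is determined once we know which of the numbers
$$\ell_{j+1}-v_s \quad \mbox{and} \quad v_s-(\ell_j-\ell_{j+1}), \qquad s\in E,$$
are nonnegative. These are at most $2|W|$ affine functions on $V$. Adding zero functions if necessary, we apply Lemma~\ref{L-signs} with $n=2|W|$ and obtain \eqref{E-step}.

For fixed $j$, the condition in \eqref{E-step} holds at all levels below $j$ once $W$ is sufficiently left invariant. From \eqref{E-names} and \eqref{E-step} we get
$$\varlimsup_W\frac{\log N_{2^{-j}}(\varphi\circ g, W)}{|W|}\le \log(2m)+\sum_{i<j}2H(\theta_i)\le \log(2m)+\frac{1}{2}.$$
Since $j$ is arbitrary, the theorem follows.
\end{proof}

\section{Null quotients and finite entropy} \label{S-null}

From now on until the end of Section~\ref{S-main}, $\Gamma$ acts on a compact metrizable group $X$ by continuous automorphisms. In this section we show that a null Lie quotient can be perturbed to a map of finite entropy.

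\begin{theorem} \label{T-null}
Let $\pi: X\rightarrow L$ be a null Lie quotient. Then there are continuous maps $\psi: L\rightarrow L$, uniformly as close to the identity map as we wish, with $\rh(\psi\circ \pi)<+\infty$.
\end{theorem}

Let $S$ and $T$ be as in Section~\ref{SS-groups}. We describe a point of $L$ by three kinds of coordinates.

The first is the quotient map $\kappa: L\rightarrow L/L^0$ onto the finite group of components.

For the second, identify the torus $L^0/S$ with $\Tb^k$, and let $q=(q_1, \dots, q_k): L^0\rightarrow \Tb^k$ be the quotient map. Fix a base point $l_*$ in each component of $L$, and put $g(l)=q(ll_*^{-1})$ for $l$ in that component. Then $g=(g_1, \dots, g_k): L\rightarrow \Tb^k$ is continuous, and
\begin{align} \label{E-torus}
g(l'l)=q(l')+g(l) \quad \mbox{for all } l'\in L^0 \mbox{ and } l\in L.
\end{align}

The third is the adjoint action $\Ad: L\rightarrow {\rm Aut}(\fs)$ on the Lie algebra $\fs$ of $S$. We equip every compact semisimple Lie algebra with the negative of its Killing form. Then distinct simple ideals are orthogonal, and isomorphisms are isometries. On ${\rm Aut}(\fs)$ we use the metric given by the operator norm.

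Theorem~\ref{T-null} rests on the following two lemmas, in both of which $\pi$ is null.

\begin{lemma} \label{L-torus}
For each $1\le i\le k$, the map $g_i\circ \pi$ has rank zero.
\end{lemma}
\begin{proof}
Let $\theta>0$. Choose $F\in \cF(\Gamma)$ such that $G=\pi_F(X)$ has dimension at most $\theta|F|$. Let $B\subseteq F$ with $|B|>\theta|F|$. Note that $G^0\subseteq (L^0)^F$. The image of the homomorphism $G^0\rightarrow \Tb^B$ given by $y\mapsto (q_i(y_s))_{s\in B}$ has dimension less than $|B|$. Thus it is a proper closed subgroup, and is annihilated by some nonzero $n\in \Zb^B$. By \eqref{E-torus}, the function $y\mapsto \sum_{s\in B}n_sg_i(y_s)$ on $G$ is constant on each of the finitely many cosets of $G^0$.
\end{proof}

\begin{lemma} \label{L-semisimple}
One has $\rh(\Ad\circ \pi)\le \log|L/L^0|$.
\end{lemma}
\begin{proof}
We may assume that $\fs\neq 0$. Let $W\in \cF(\Gamma)$ and $G=\pi_W(X)$. Write the derived algebra $\fh$ of the Lie algebra of $G$ as a sum $\fh_1\oplus \dots\oplus \fh_d$ of simple ideals. Then $d\le \dim G$.

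For $s\in W$ the coordinate projection $G\rightarrow L$ is surjective, so it induces a surjection $p_s: \fh\rightarrow \fs$. Thus $p_s$ kills some of the $\fh_i$, and maps the others isomorphically onto distinct simple ideals of $\fs$, whose sum is $\fs$. Since $G\subseteq L^W$, for each $i$ we can choose $s(i)\in W$ with $p_{s(i)}(\fh_i)\neq 0$. Put $D=\{s(1), \dots, s(d)\}$.

Let $y\in G\cap (L^0)^W$, and let $\alpha$ be its adjoint action on $\fh$. Then $p_s\circ \alpha=\Ad(y_s)\circ p_s$ for all $s\in W$. Since $y_s\in L^0$, the map $\Ad(y_s)$ preserves each simple ideal of $\fs$. Hence
$$p_{s(i)}(\alpha(\fh_i))=p_{s(i)}(\fh_i)\neq 0.$$
As $\alpha$ permutes the simple ideals of $\fh$, this forces $\alpha(\fh_i)=\fh_i$ for each $i$. Therefore
$$\|\Ad(y_s)-1\|=\max\{\|(\alpha-1)|_{\fh_i}\|: p_s(\fh_i)\neq 0\}$$
for every $s\in W$, and so
\begin{align} \label{E-sample}
\max_{s\in W}\|\Ad(y_s)-1\|=\max_{s\in D}\|\Ad(y_s)-1\|.
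\end{align}

Let $\varepsilon>0$, and fix a partition of ${\rm Aut}(\fs)$ into $C_\varepsilon$ sets of diameter at most $\varepsilon$. Classify the points $x\in X$ by the values $\kappa(\pi(sx))$ for $s\in W$, together with the members of this partition containing $\Ad(\pi(sx))$ for $s\in D$. If $x$ and $x'$ are in the same class, then \eqref{E-sample} applies to $y=\pi_W(x^{-1}x')$. It gives $\|\Ad(\pi(sx))-\Ad(\pi(sx'))\|\le \varepsilon$ for all $s\in W$. Thus
$$N_\varepsilon(\Ad\circ \pi, W)\le |L/L^0|^{|W|}\,C_\varepsilon^{\,\dim \pi_W(X)}.$$
Since $\pi$ is null, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-null}]
The restriction of $q$ to $T$ is a finite covering of $\Tb^k$. So there is a continuous homomorphism $\tau: \Rb^k\rightarrow T$ with $q(\tau(v))=v+\Zb^k$ for all $v\in \Rb^k$.

Let $m\ge 2$. By Lemma~\ref{L-torus} we may apply Theorem~\ref{T-staircase} to each $g_i\circ \pi$, with the points $0, 1/m, \dots, 1$. We get functions $\tilde{\varphi}_i$ with $\rh(\varphi_i\circ g_i\circ \pi)<+\infty$. The function $t\mapsto \tilde{\varphi}_i(t)-t$ has period $1$, and so defines a continuous map $\eta_i: \Tb\rightarrow [-1/m, 1/m]$. Set
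$$\psi(l)=\tau\big(\eta_1(g_1(l)), \dots, \eta_k(g_k(l))\big)\,l.$$
Then $\psi$ tends to the identity map uniformly as $m\to \infty$. By \eqref{E-torus}, and because $T\subseteq L^0$ commutes with $S$, we have
$$\kappa\circ \psi=\kappa, \qquad g_i\circ \psi=\varphi_i\circ g_i, \qquad \Ad\circ \psi=\Ad.$$
Put $\Theta=(\kappa, g, \Ad)$. Since $\kappa$ has finite range, Lemmas~\ref{L-entropy}(2) and \ref{L-semisimple} give $\rh(\Theta\circ \psi\circ \pi)<+\infty$.

Suppose that $\Theta(l)=\Theta(l')$. Then $l'l^{-1}$ lies in $L^0$, and by \eqref{E-torus} it lies in $S$. It acts trivially on $\fs$, so it belongs to the finite center of $S$. Thus the fibers of $\Theta$ have bounded cardinality, and Lemma~\ref{L-entropy}(3) yields $\rh(\psi\circ \pi)<+\infty$.
\end{proof}

\section{Independence and mean dimension pairs} \label{S-independence}

This section is devoted to the following theorem.

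\begin{theorem} \label{T-pair}
If $x, x'\in X$ are distinct and $x^{-1}x'\in X_+$, then $(x, x')$ is a mean dimension pair.
\end{theorem}

The main step splits any Lie quotient into a part which can be prescribed freely on a set of positive density, and a null part.

\begin{lemma} \label{L-dichotomy}
Let $\pi: X\rightarrow L$ be a Lie quotient. There are a closed connected normal subgroup $K$ of $L$ and a number $c>0$ such that:
\begin{enumerate}
\item every $W\in \cF(\Gamma)$ has a subset $J$ with $|J|\ge c|W|$ and $K^J\subseteq \pi_J(X)$;
\item the induced Lie quotient $\bar{\pi}: X\rightarrow L/K$ is null.
\end{enumerate}
\end{lemma}
\begin{proof}
For $B\subseteq \Gamma$, put $Q(B)=\pi(\ker \pi_B)$, where $\ker\pi_\emptyset=X$. This is a closed normal subgroup of $L$, which decreases as $B$ increases. By compactness, $Q(B)$ is the intersection of the groups $Q(B')$ for finite $B'\subseteq B$. By the descending chain condition,
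\begin{align} \label{E-finite}
Q(B)=Q(B') \quad \mbox{for all sufficiently large finite } B'\subseteq B.
\end{align}
In particular $Q$ takes only countably many values, and is a Borel function of $B$.

Let $(\xi_s)_{s\in \Gamma}$ be independent random variables, uniformly distributed on $(0, 1)$. For $0<p<1$ and $t\in \Gamma$, set
$$B_p(t)=\{s\in \Gamma\setminus \{e\}: \xi_{st}<p\} \quad \mbox{and} \quad K_p(t)=Q(B_p(t))^0.$$
Their distributions do not depend on $t$. The connected Lie groups $K_p(e)$ increase as $p$ decreases, so they are constant for all small $p$. Changing finitely many $\xi_s$ does not change $B_p(e)$ for small $p$. By Kolmogorov's zero-one law, the eventual value of $K_p(e)$ is almost surely equal to a fixed closed connected normal subgroup $K$ of $L$. Thus
$$K_p(e)\subseteq K \mbox{ almost surely,} \qquad \mbox{and} \qquad \lim_{p\to 0}\Pb(K_p(e)=K)=1.$$

(1). Fix $p$ with $\Pb(K_p(e)=K)\ge 1/2$, and put $c=p/2$. Consider the random set
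$$J=\{t\in W: \xi_t<p \mbox{ and } K_p(t)=K\}.$$
Since $K_p(t)$ is independent of $\xi_t$, the expected size of $J$ is at least $c|W|$. Fix an outcome with $|J|\ge c|W|$.

Let $t\in J$ and $l\in K$. There is $z\in \ker \pi_{B_p(t)}$ with $\pi(z)=l$. For each $s\in J\setminus \{t\}$ we have $st^{-1}\in B_p(t)$. Hence $\pi_J(t^{-1}z)$ equals $l$ in the coordinate $t$, and $e$ in all other coordinates. Such elements generate $K^J$.

(2). Let $0<p<1$. By \eqref{E-finite} there is $E\in \cF(\Gamma)$ such that $Q(B_p(e)\cap E)^0\subseteq K$ with probability at least $1-p$. Let $W\in \cF(\Gamma)$. Call $t\in W$ {\it good} if $Q(B_p(t)\cap E)^0\subseteq K$, and set
$$D=\{s\in EW: \xi_s<p\}\cup \{t\in W: t \mbox{ is not good}\}.$$
The expected size of $D$ is at most $p(|EW|+|W|)$. Fix an outcome for which $|D|$ satisfies this bound.

Let $x\in \ker \pi_D$ and $t\in W$. If $t$ is not good, then $\pi(tx)=e$. If $t$ is good, then $(B_p(t)\cap E)t\subseteq D$ gives $\pi(tx)\in Q(B_p(t)\cap E)$, and this group has finite image in $L/K$. Therefore $\bar{\pi}_W(\ker \pi_D)$ is finite. The quotient of $\bar{\pi}_W(X)$ by this finite normal subgroup is also a quotient of $X/\ker \pi_D\cong \pi_D(X)$. It follows that
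$$\dim \bar{\pi}_W(X)\le \dim \pi_D(X)\le p(|EW|+|W|)\dim L.$$
Hence $\varlimsup_W\dim \bar{\pi}_W(X)/|W|\le 2p\dim L$. Now let $p\to 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-pair}]
Let $\cU=\{U, U'\}$ be an open cover of $X$ with $x\notin \overline{U'}$ and $x'\notin \overline{U}$. We can find a Lie quotient $\pi: X\rightarrow L$, a bi-invariant metric $\rho$ on $L$, and $\delta>0$ such that for all $z\in X$,
\begin{align} \label{E-cover}
\rho(\pi(z), \pi(x))<\delta \Rightarrow z\notin U', \qquad \rho(\pi(z), \pi(x'))<\delta \Rightarrow z\notin U.
\end{align}
Take $K$ and $c$ from Lemma~\ref{L-dichotomy}. Since $x^{-1}x'\in X_+$ and $X\rightarrow L/K$ is null, we have $\pi(x^{-1}x')\in K$. Write $\pi(x^{-1}x')=\exp u$ with $u$ in the Lie algebra of $K$.

Let $\mu$ be the normalized Haar measure of $X$, which is $\Gamma$-invariant. The open set $O=\{z\in X: \rho(\pi(z), \pi(x))<\delta\}$ has positive measure. Let $F\in \cF(\Gamma)$. Integrating against $\mu$, we find $z\in X$ for which $W=\{s\in F: sz\in O\}$ has at least $\mu(O)|F|$ elements. Choose $J\subseteq W$ with $|J|\ge c|W|$ and $K^J\subseteq \pi_J(X)$.

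For each $j\in J$, consider the one-parameter subgroup of $K^J$ which equals $r\mapsto \exp(ru)$ in the coordinate $j$ and is trivial in the other coordinates. Lift it through $\pi_J$ to a continuous homomorphism $\gamma_j: \Rb\rightarrow X$. Fix an ordering of $J$, and define a continuous map
$$\iota: [0, 1]^J\rightarrow X, \qquad \iota((r_j)_{j\in J})=z\prod_{j\in J}\gamma_j(r_j).$$
For $r\in [0,1]^J$ and $j\in J$ one has $\pi(j\iota(r))=\pi(jz)\exp(r_ju)$. By \eqref{E-cover} and the invariance of $\rho$, we get $j\iota(r)\notin U'$ when $r_j=0$, and $j\iota(r)\notin U$ when $r_j=1$. Every member of $\cU^F$ is contained in $j^{-1}U$ or in $j^{-1}U'$. So no member of $\iota^{-1}(\cU^F)$ meets two opposite faces of the cube, and
$$\cD(\cU^F)\ge \cD(\iota^{-1}(\cU^F))\ge |J|\ge c\mu(O)|F|.$$
Therefore $\mdim(\cU)\ge c\mu(O)>0$.
\end{proof}

\section{The universal zero mean dimension factor} \label{S-main}

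We are now in a position to prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{T-main}]
The implication (1)$\Rightarrow$(2) is Theorem~\ref{T-pair}.

(2)$\Rightarrow$(3). Let $f: X\rightarrow Y$ be a factor map with $f(x)\neq f(x')$. Take disjoint closed neighborhoods $A$ of $f(x)$ and $A'$ of $f(x')$, and put $\cV=\{Y\setminus A', Y\setminus A\}$. Since $(x, x')$ is a mean dimension pair,
$$\mdim(Y)\ge \mdim(\cV)\ge \mdim(f^{-1}(\cV))>0.$$

(3)$\Rightarrow$(4). Finite entropy implies zero mean dimension.

(4)$\Rightarrow$(1). Suppose that $x^{-1}x'\notin X_+$. Then $\pi(x)\neq \pi(x')$ for some null Lie quotient $\pi$. By Theorem~\ref{T-null} there is $\psi$ with $\psi(\pi(x))\neq \psi(\pi(x'))$ and $\rh(\psi\circ \pi)<+\infty$. The factor $X_{\psi\circ \pi}$ separates $x$ from $x'$, and has finite entropy by Lemma~\ref{L-entropy}(1).

Condition (4) is preserved by the action, so $X_+$ is $\Gamma$-invariant. For each factor of finite entropy, the pairs which it separates form an open subset of $X\times X$. These sets have union $\{(x, x'): x^{-1}x'\notin X_+\}$. By second countability, countably many of them have the same union. Let $f_1, f_2, \dots$ be the corresponding factor maps, and let $Y_n$ be the image of $(f_1, \dots, f_n)$. Then $Y_n$ has finite entropy, being a subsystem of a finite product of finite entropy actions. The natural map $X\rightarrow \varprojlim_nY_n$ is surjective by compactness, and its fibers are the cosets of $X_+$. Hence $X/X_+\cong \varprojlim_nY_n$.

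In particular $\mdim(X/X_+)=0$. By (1)$\Rightarrow$(3), every factor of $X$ with zero mean dimension is a factor of $X/X_+$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C-zero}]
The ``if'' part was recalled in Section~\ref{SS-entropy}. Suppose that $\mdim(X)=0$. Applying (1)$\Rightarrow$(3) of Theorem~\ref{T-main} to the identity map of $X$, we see that $X_+$ is trivial. So $X=X/X_+$ is an inverse limit of finite entropy actions.
\end{proof}

A $\Gamma$-space has {\it completely positive mean dimension} if all of its nontrivial factors have positive mean dimension. It has {\it uniformly positive mean dimension} if $\mdim(\cU)>0$ for every cover $\cU$ by two non-dense open sets \cite{GG, BL}. The latter says precisely that any two distinct points form a mean dimension pair. Applying Theorem~\ref{T-main} to all pairs, we obtain

\begin{corollary} \label{C-positive}
The following are equivalent:
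\begin{enumerate}
\item $X_+=X$;
\item $X$ has uniformly positive mean dimension;
\item $X$ has completely positive mean dimension;
\item every nontrivial topological factor of $X$ has infinite entropy.
\end{enumerate}
\end{corollary}

\section{Algebraic actions and von Neumann-L\"{u}ck rank} \label{S-module}

For a countable $\Zb\Gamma$-module $\cM$, put
$$\rt(\cM)=\{a\in \cM: \vrank(\Zb\Gamma a)=0\}.$$

\begin{theorem} \label{T-module}
The set $\rt(\cM)$ is the largest submodule of $\cM$ with von Neumann-L\"{u}ck rank zero, and $(\widehat{\cM})_+$ is its annihilator. Thus the universal zero mean dimension factor of $\widehat{\cM}$ is $\widehat{\rt(\cM)}$. Any two points of $\widehat{\cM}$ which differ on $\rt(\cM)$ are separated by a factor which is a subshift of $\Tb^\Gamma$ with entropy less than $2$.
\end{theorem}
\begin{proof}
By Section~\ref{SS-mrank}, an element $a$ lies in $\rt(\cM)$ exactly when $\lim_F\rank\langle F^{-1}a\rangle/|F|=0$. For a finite set $A\subseteq \cM$ and any $b\in \langle A\rangle$, one has
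$$\rank\langle F^{-1}b\rangle\le \rank\langle F^{-1}A\rangle\le \sum_{a\in A}\rank\langle F^{-1}a\rangle.$$
Hence $\rt(\cM)$ is a subgroup, and
\begin{align} \label{E-torsion}
A\subseteq \rt(\cM) \quad \Longleftrightarrow \quad \lim_F\frac{\rank\langle F^{-1}A\rangle}{|F|}=0.
\end{align}
Since $\Zb\Gamma sa=\Zb\Gamma a$ for $s\in \Gamma$, this subgroup is a submodule. By \eqref{E-LL} and \eqref{E-torsion}, a submodule has von Neumann-L\"{u}ck rank zero if and only if it is contained in $\rt(\cM)$.

By Pontryagin duality, the Lie quotients of $\widehat{\cM}$ are the restriction maps $\pi: \widehat{\cM}\rightarrow \widehat{\langle A\rangle}$ for finite $A\subseteq \cM$. The group $\pi_F(\widehat{\cM})$ is dual to $\langle F^{-1}A\rangle$, so its dimension is $\rank\langle F^{-1}A\rangle$. By \eqref{E-torsion}, $\pi$ is null exactly when $A\subseteq \rt(\cM)$. Therefore $(\widehat{\cM})_+$ is the annihilator of $\rt(\cM)$, and Theorem~\ref{T-main} identifies the universal factor.

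Finally, suppose that $x(a)\neq x'(a)$ for some $a\in \rt(\cM)$. Put $g(z)=z(a)$ for $z\in \widehat{\cM}$. If $B\subseteq F$ and $|B|>\rank\langle F^{-1}a\rangle$, then $\sum_{s\in B}n_ss^{-1}a=0$ for some nonzero $n\in \Zb^B$, and so $\sum_{s\in B}n_sg(sz)=0$ for all $z$. Thus $g$ has rank zero. Apply Theorem~\ref{T-staircase} with $m=2$, taking for $t_0$ and $t_1$ lifts of $x(a)$ and $x'(a)$. Then $\varphi(g(x))=0$ and $\varphi(g(x'))=1/2$. The factor generated by $\varphi\circ g$ has entropy at most $\log 4+1/2<2$.
\end{proof}

\begin{remark} \label{R-domain}
If $\Zb\Gamma$ has no zero divisors, then $\rt(\cM)$ is the usual torsion submodule. Indeed, an element with zero annihilator generates a copy of $\Zb\Gamma$, which has mean rank $1$. On the other hand, for $f\neq 0$ one has $\Zb\Gamma f\cong \Zb\Gamma$. By the addition formula \cite[Theorem 3.6]{LL}, every quotient of $\Zb\Gamma/\Zb\Gamma f$ then has mean rank zero.
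\end{remark}

\section{Cyclic modules with infinite entropy} \label{S-example}

In this section we prove Theorem~\ref{T-example}. For earlier work on the values taken by the entropy of algebraic actions of amenable groups, see \cite{CT}.

\begin{proof}[Proof of Theorem~\ref{T-example}]
Take finite subgroups $H_n$ of $\Gamma$ with $|H_n|\to \infty$. They need not be nested. Put
$$\sigma_n=\sum_{s\in H_n}s\in \Zb\Gamma \qquad \mbox{and} \qquad b_n=\sigma_1\sigma_2\cdots \sigma_n.$$
The element $b_n$ is nonzero and has nonnegative coefficients. Let $K_n$ be its support. Choose a prime $p_n$ which exceeds all the coefficients of $b_n$ and satisfies $\log p_n\ge n|K_n|^2$. The image $\beta_n$ of $b_n$ in $(\Zb/p_n\Zb)\Gamma$ again has support $K_n$. Set
$$\beta=(\beta_n)_{n\in \Nb}\in \prod_{n\in \Nb}(\Zb/p_n\Zb)\Gamma \qquad \mbox{and} \qquad \cM=\Zb\Gamma\beta.$$

We first compute the mean dimension. Fix $n$, and let $f\in \Zb\Gamma$ satisfy $fb_n=0$. Then $fb_j=0$ for all $j\ge n$, and hence $p_1\cdots p_{n-1}f\beta=0$. It follows that
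$$\rank\langle F^{-1}\beta\rangle\le \rank\langle F^{-1}b_n\rangle$$
for every $F\in \cF(\Gamma)$. As functions on $\Gamma$, the elements of $\langle F^{-1}b_n\rangle$ are supported on $F^{-1}K_n$ and are constant on each coset $sH_n$. Their rank is therefore at most $|F^{-1}K_n|/|H_n|=|K_n^{-1}F|/|H_n|$. Dividing by $|F|$ and passing to the limit, we get $\mrank(\cM)\le 1/|H_n|$. Since $n$ is arbitrary, \eqref{E-LL} gives $\mdim(\widehat{\cM})=0$.

Next we estimate the entropy. The module $\cM_n=\Zb\Gamma\beta_n$ is a quotient of $\cM$, so $\widehat{\cM_n}$ is a closed invariant subgroup of $\widehat{\cM}$. Let $\cU$ be the finite clopen partition of $\widehat{\cM_n}$ according to the value at $\beta_n$. The nonempty members of $\cU^F$ correspond to the characters of the finite group $\langle F^{-1}\beta_n\rangle$. Thus $N(\cU^F)=|\langle F^{-1}\beta_n\rangle|$.

Take a maximal subset $J$ of $F$ such that the sets $s^{-1}K_n$ for $s\in J$ are pairwise disjoint. Then $F\subseteq K_nK_n^{-1}J$, so $|J|\ge |F|/|K_n|^2$. The elements $s^{-1}\beta_n$ for $s\in J$ have disjoint supports, and hence are linearly independent over $\Zb/p_n\Zb$. Therefore $N(\cU^F)\ge p_n^{|J|}$, and
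$$\rh(\widehat{\cM})\ge \rh(\widehat{\cM_n})\ge \frac{\log p_n}{|K_n|^2}\ge n.$$
Since $n$ is arbitrary, $\rh(\widehat{\cM})=+\infty$.
\end{proof}

By Corollary~\ref{C-zero}, the action just constructed is an inverse limit of finite entropy actions. For elementary amenable groups we can say exactly when such limits can always be formed within the class of algebraic actions.

\begin{corollary} \label{C-elementary}
For a countably infinite elementary amenable group $\Gamma$, the following are equivalent:
\begin{enumerate}
\item the finite subgroups of $\Gamma$ have bounded order;
\item $\rh(\widehat{\cM})<+\infty$ for every finitely generated $\Zb\Gamma$-module $\cM$ with $\mdim(\widehat{\cM})=0$;
\item for every countable $\Zb\Gamma$-module $\cM$ with $\mdim(\widehat{\cM})=0$, the action on $\widehat{\cM}$ is an inverse limit, along continuous equivariant homomorphisms, of finite entropy actions of the form $\Gamma\curvearrowright \widehat{\cM_n}$.
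\end{enumerate}
\end{corollary}
\begin{proof}
The implication (1)$\Rightarrow$(2) is \cite[Corollary 9.5]{LL}. For (2)$\Rightarrow$(3), write $\cM$ as an increasing union of finitely generated submodules. These have mean rank zero, so their duals have zero mean dimension by \eqref{E-LL}, and hence finite entropy.

Suppose that (3) holds and (1) fails, and take the cyclic module $\cM$ of Theorem~\ref{T-example}. By duality $\cM$ is the direct limit of the modules $\cM_n$. A generator of $\cM$ comes from some $\cM_n$, and then $\cM_n\rightarrow \cM$ is surjective. So $\widehat{\cM}$ embeds in $\widehat{\cM_n}$ and has finite entropy, a contradiction.
\end{proof}

\end{document}
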